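\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\bs}{\backslash}
\newcommand{\wh}{\widehat}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Congruences and simultaneous non-vanishing]{Congruences and
simultaneous non-vanishing of class group twists of modular $L$-functions}
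\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be newforms of weights $2k\ge4$ and $2$ whose levels are
squarefree and not coprime. We give a short proof that $\gg X/\log X$ imaginary
quadratic fields of odd discriminant of size at most $X$ have a class group
character for which the twisted central $L$-values of $f$ and $g$ are both
non-zero. This contains a theorem of Saha and Schmidt. The proof consists of two
congruence arguments, and uses neither Siegel modular forms nor estimates for
Fourier coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an imaginary quadratic field with ring of integers $O_K$ and class
group $\Cl_K$. A character $\chi$ of $\Cl_K$ determines a theta series
$\theta_\chi$ of weight one, whose $n$-th coefficient is the sum of $\chi(\fa)$
over the integral ideals $\fa$ of norm $n$. Conjugating ideals shows that
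$\theta_\chi=\theta_{\chi^{-1}}$. For a newform $f$ with automorphic
representation $\pi_f$, we are concerned with the Rankin--Selberg $L$-function
$L(s,\pi_f\times\theta_\chi)$ at its central point $s=\frac12$.

For a single suitable form, Michel and Venkatesh~\cite{MV} showed that many of
these values are non-zero. Saha and Schmidt~\cite{SS} showed that one can find
$K$ and $\chi$ that serve for two forms at once. The purpose of this paper is to
give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{th:main}
Let $k>1$ be an integer and let $N_1$, $N_2$ be squarefree positive integers
with $\gcd(N_1,N_2)>1$. Let $f$ and $g$ be holomorphic newforms of weight $2k$
on $\Gamma_0(N_1)$ and of weight $2$ on $\Gamma_0(N_2)$, respectively. Denote by
$\mathcal D(f,g)$ the set of positive integers $d$ such that
\begin{enumerate}
\item $d$ is odd and squarefree, and $-d$ is a fundamental discriminant;
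\item some character $\chi$ of the class group of $\Q(\sqrt{-d})$ satisfies
$$L(\tfrac12,\pi_f\times\theta_\chi)\,L(\tfrac12,\pi_g\times\theta_\chi)\ne0.$$
\end{enumerate}
Then, for all sufficiently large $X$,
\begin{equation}\label{eq:main}
|\{d<X : d\in\mathcal D(f,g)\}|\gg_{f,g}\frac{X}{\log X}.
\end{equation}
\end{theorem}

Theorem~1 of \cite{SS} has the lower bound $X^\delta$, for any $\delta<\frac58$,
in place of \eqref{eq:main}. It also assumes that $k$ is odd and that $f$ and
$g$ have equal Atkin--Lehner eigenvalues at the primes dividing both levels.

The proof in \cite{SS} passes through the Yoshida lift of $(f,g)$ to $\GSp_4$.
It needs the non-vanishing of this lift~\cite{Rob,BSP}, its local representation
theory, and the computation of its Bessel periods~\cite{PT}. To reach
fundamental discriminants it then uses Yamana's theorem on primitive
coefficients, Jacobi forms, the mean square estimate of \cite{Sa}, and
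Bykovski\u{\i}'s bound in half-integral weight. We use none of these results.
Like \cite{SS}, we rely on the Jacquet--Langlands correspondence and on
Waldspurger's theorem. Apart from textbook facts (Chebotarev's theorem, binary
quadratic forms, modularity of theta series), our only other inputs are
Deligne's Galois representations and Ribet's description of the Zariski closure
of their images.

Here is the method. We transfer $f$ and $g$ to forms $\varphi_f$ and $\varphi_g$
on a definite quaternion algebra. It is easy to find a field $K$ and class group
characters $\chi_1$, $\chi_2$ such that the $\chi_1$-period of $\varphi_f$ and
the $\chi_2$-period of $\varphi_g$ are non-zero. We want $\chi_1\chi_2=1$. A
$p$-adic argument removes the $p$-part of $\chi_1\chi_2$, at the price of adding
a prime to the conductors. After finitely many steps we find that the
\emph{product} of $\varphi_f$ and a translate of $\varphi_g$ has a non-zero
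toric period. So a certain ternary theta series is non-zero. Reducing this
series modulo $2$ shows that it has many non-zero coefficients of squarefree
index $d$, and every such $d$ lies in $\mathcal D(f,g)$. The ramification
introduced in the first step thus disappears in the second.

The argument modulo $2$ is Theorem~\ref{th:squarefree}, proved in
Sect.~\ref{s:half}. The $p$-adic argument is in Sect.~\ref{s:lifts}, and the two
are combined in Sect.~\ref{s:periods}.

The hypotheses enter as follows. A common prime factor of the levels provides
the quaternion algebra. As $g$ has weight $2$, the form $\varphi_g$ is scalar
valued, so that the product above still has harmonic polynomials as values. As
$k>1$, these have positive degree and give cusp forms. The two further
hypotheses of \cite{SS} concern the weight and level of a Siegel form, and have
no counterpart here.

Several ideas are borrowed. The proof of Theorem~\ref{th:squarefree} follows Ono
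and Skinner~\cite{OS}, who multiply by the Jacobi theta function, reduce modulo
$2$ and apply Chebotarev's theorem in the manner of Serre~\cite{Se}. For
squarefree coefficients of forms modulo a prime that are not eigenforms, see
Bella\"iche--Soundararajan~\cite{BS} and B\"ocherer--Das~\cite{BD2}. The ternary
lattices and norm relations are those of Gross~\cite{Gr} and
Bertolini--Darmon~\cite{BeDa}, and our theta series plays the role of the
half-integral weight form which \cite{SS} extracts from the Yoshida lift.
Lemma~\ref{l:conjugates} is a variant of a result of Rohrlich~\cite{Roh}.
Fearnley, Kisilevsky and Kuwata~\cite{FKK} propagate non-vanishing of Dirichlet
twists through congruences at auxiliary primes. Kriz and Nordentoft~\cite{KN}
develop this much further: they multiply the measures of several forms, treat
one $p$ at a time, and announce analogues for ring class characters.
Proposition~\ref{p:ring} is in the same spirit. The additional point there is to
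choose the auxiliary prime so that a given class group character becomes highly
divisible, which lets us start from different characters for $f$ and $g$.

Simultaneous non-vanishing for ramified characters, as in
Proposition~\ref{p:ring}, is also accessible by deeper means; see
\cite[Corollary~13.3]{PT}, and the equidistribution method of \cite{CV,CH},
which Hsieh and Namikawa~\cite{HN} apply to Yoshida lifts. The Siegel form
approach has been refined as well. J\"a\"asaari, Lester and Saha~\cite{JLS}
obtain $X^{1-\epsilon}$ discriminants together with lower bounds for the
$L$-values, about which our method says nothing. Further results on fundamental
Fourier coefficients are in \cite{BD1,AD,DS}, and we claim no record for the
count in \eqref{eq:main}.

\section{Cusp forms modulo $2$}\label{s:half}

\subsection{Preliminaries}\label{s:prelim}
We regard $\Qb$ as a subfield of $\C$, and put $G_\Q=\Gal(\Qb/\Q)$ and
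$e(z)=e^{2\pi iz}$. Let $\Theta(z)=\sum_{j\in\Z}e(j^2z)$.

Let $\kappa\ge2$ be an integer and let $M$ be even. Let $\TT$ be the ring of
endomorphisms of $S_\kappa(\Gamma_1(M))$ generated by the Hecke operators $T_n$
and the diamond operators $\langle n\rangle$ with $(n,M)=1$. It is commutative,
reduced, and free of finite rank over $\Z$, and it preserves the forms with
Fourier coefficients in any given subring of $\C$; see \cite[Sect.~12]{DI}.
Applying Deligne's theorem~\cite{De} to each factor of the product of fields
$\TT\otimes\Q_2$, we get a continuous representation
$G_\Q\to\GL_2(\TT\otimes\Q_2)$, unramified outside $M$, in which $\Frob_p$ has
trace $T_p$ and determinant $p^{\kappa-1}\langle p\rangle$ for $p\nmid M$.
Frobenius elements are dense, so all traces and determinants lie in
$\TT\otimes\Z_2$. Reducing them modulo $2$ gives locally constant class
functions $t,\delta:G_\Q\to\TT/2\TT$. By the Cayley--Hamilton theorem,
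\begin{equation}\label{eq:CH}
\delta(\tau)\,t(\sigma)=t(\tau)\,t(\sigma\tau)-t(\sigma\tau^2)
\qquad(\sigma,\tau\in G_\Q).
\end{equation}

\subsection{Coefficients of squarefree index}

\begin{theorem}\label{th:squarefree}
Let $a(1),a(2),\dots$ be elements of a number field, with bounded denominators
and not all zero. Suppose that $a(n)=0$ unless $n\equiv3\pmod4$ and $(n,M)=1$,
and that
$$F(z)=\Theta(z)\sum_{n\ge1}a(n)e(nz)$$
lies in $S_\kappa(\Gamma_1(M))$. Then, for large $X$, there are $\gg_FX/\log X$
squarefree integers $d<X$ with $a(d)\ne0$.
\end{theorem}

\begin{proof}
Let $(O,\fm)$ be the local ring of the number field at a prime above $2$. After
scaling, all $a(n)$ lie in $O$ and some $a(n_1)$ is a unit. Define an additive
map $u:\TT/2\TT\to O/\fm$ by sending $T$ to the first Fourier coefficient of
$TF$. Since $\Theta\equiv1\pmod2$,
$$u(T_n)=a(n)\bmod\fm\qquad\text{for }(n,M)=1.$$

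Let $J\subset\TT/2\TT$ be the additive group generated by the products
$t(\sigma_1)\cdots t(\sigma_r)$ with $r\ge1$. It contains every $T_p$ with
$p\nmid M$. It is stable under multiplication by these $T_p$ and, by
\eqref{eq:CH}, by the operators $p^{\kappa-1}\langle p\rangle$. As
$n_1\equiv3\pmod4$, some prime $p$ divides $n_1$ to an odd power. By
multiplicativity and the recursion
$$T_{p^{j+1}}=T_pT_{p^j}-p^{\kappa-1}\langle p\rangle T_{p^{j-1}},$$
the operator $T_{n_1}$ is $T_p$ times an integral polynomial in the operators
just listed. Hence $T_{n_1}\in J$. Since $u(T_{n_1})\ne0$, there are
$\sigma_1,\dots,\sigma_r$, with $r\ge1$, such that
$u(t(\sigma_1)\cdots t(\sigma_r))\ne0$.

By Chebotarev's theorem, for each $i$ the primes $p_i\nmid M$ with
$T_{p_i}=t(\sigma_i)$ in $\TT/2\TT$ have positive natural density. If
$d=p_1\cdots p_r$ is a product of distinct such primes, then $u(T_d)\ne0$, and
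so $a(d)\ne0$. Now fix $p_2,\dots,p_r$ and let $p_1$ vary.
\end{proof}

\section{Jacquet--Langlands lifts}\label{s:lifts}

\subsection{Quaternionic modular forms}\label{s:quat}
Let $f$ and $g$ be as in Theorem~\ref{th:main}. The letter $h$ stands for either
of them, and $a_h(q)$ for its Hecke eigenvalue at a prime $q$. Put
$N=\mathrm{lcm}(N_1,N_2)$ and fix a prime $\ell\mid\gcd(N_1,N_2)$. Let $D$ be
the quaternion algebra over $\Q$ ramified exactly at $\ell$ and $\infty$. Its
elements of trace zero form a three-dimensional space $V$, on which the reduced
norm $\nr$ is positive definite. A hat denotes the tensor product with $\wh\Z$.

For a compact open subgroup $U\subset\wh D^\times$ containing $\wh\Z^\times$,
the set $D^\times\bs\wh D^\times/U$ is finite. Let $\mathcal A_\nu(U)$ be the
space of functions $\varphi:\wh D^\times\times V\to\Qb$ that are homogeneous
harmonic polynomials of degree $\nu$ in the second variable and satisfy
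$$\varphi(\gamma bu,\gamma y\gamma^{-1})=\varphi(b,y)
\qquad(\gamma\in D^\times,\ u\in U).$$
If $\nu=0$ we may omit $y$. We say that $\varphi$ \emph{belongs to $h$} if, for
every $y\in V$, the automorphic form
\begin{equation}\label{eq:adelic}
(b_\infty,b)\longmapsto\varphi(b,b_\infty yb_\infty^{-1})
\end{equation}
on $D_\infty^\times\times\wh D^\times$ lies in the Jacquet--Langlands transfer
of $\pi_h$. This property is preserved by right translation in $b$.

Let $R_0$ be an Eichler order of level $N/\ell$ in $D$. The Jacquet--Langlands
correspondence~\cite{JL} (see also \cite{BSP,CH}) provides non-zero forms
$\varphi_f\in\mathcal A_{k-1}(\wh R_0^\times)$ and
$\varphi_g\in\mathcal A_0(\wh R_0^\times)$, belonging to $f$ and $g$, such that
for primes $q\nmid N$
\begin{equation}\label{eq:hecke}
\sum_\beta\varphi_h(b\beta,qy)=a_h(q)\,\varphi_h(b,y).
\end{equation}
Here $R_{0,q}$ is identified with $M_2(\Z_q)$, and the $\beta$ are chosen so
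that $\beta\Z_q^2$ runs over the $q+1$ sublattices of index $q$ in $\Z_q^2$.

Choose $b_h\in\wh D^\times$ with $\varphi_h(b_h,\cdot)\ne0$. By weak
approximation we may take $b_h$ to be $1$ at the primes dividing $N$ and at
almost all other primes. Replace $\varphi_h$ by its right translate by $b_h$,
and put
$$R=D\cap b_f\wh R_0b_f^{-1}\cap b_g\wh R_0b_g^{-1}.$$
This is an Eichler order, since at each prime it is either $R_{0,p}$ or an
intersection of two maximal orders. Both forms are now
$\wh R^\times$-invariant, and
$$\varphi_f(1,\cdot)\ne0,\qquad\varphi_g(1)\ne0.$$
Let $S_0$ consist of the primes dividing $6N$ and those at which $b_f$ or $b_g$
is not $1$. For $q\notin S_0$ we have $R_q=M_2(\Z_q)$, and \eqref{eq:hecke}
remains valid. Finally, as there are only finitely many double cosets, we may
scale the two forms and choose a number field $E$ so that
\begin{equation}\label{eq:integral}
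\varphi_h(b,y)\in O_E\qquad\text{whenever }b^{-1}yb\in\wh R.
\end{equation}

\subsection{An auxiliary field}\label{s:field}
Consider the lattice $\Lambda=\{2r-\tr r:r\in R\}$ in $V$. From
$\nr(2r-\tr r)=4\nr(r)-(\tr r)^2$ we see that
\begin{equation}\label{eq:gross}
y\in\wh\Lambda,\ \nr(y)\text{ odd}\quad\Longrightarrow\quad
\nr(y)\equiv3\ (\mathrm{mod}\ 4)\ \text{ and }\ \tfrac{1+y}2\in\wh R.
\end{equation}

\begin{lemma}\label{l:start}
There exists $x\in\Lambda$ such that $\varphi_f(1,x)\ne0$ and $d_0=\nr(x)$ is a
prime outside $S_0$.
\end{lemma}

\begin{proof}
For every $p$, the ring $R_p$ contains an unramified quadratic algebra
$\Z_p[r]$, split if $p\ne\ell$ and non-split if $p=\ell$. So $\Lambda_p$
contains an element $2r-\tr r$ of unit norm. Choose $y_1\in\Lambda$ with
$\varphi_f(1,y_1)\ne0$. By the Chinese remainder theorem there is
$y_2\in\Lambda$, not proportional to $y_1$, whose norm is prime to $\nr(y_1)$.
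On $\Z y_1+\Z y_2$ the norm is a primitive positive definite binary form, so it
represents infinitely many primes \cite[Theorem~9.12]{Cox}. The polynomial
$\varphi_f(1,\cdot)$ vanishes on only finitely many lines in this plane, and
each line accounts for at most one prime.
\end{proof}

Fix such an $x$, put $K=\Q(x)\subset D$, and fix an embedding of $K$ in $\Qb$.
By \eqref{eq:gross}, $K$ has discriminant $-d_0$ and $O_K\subset R$. Since $d_0$
is a prime greater than $3$, the class number of $K$ is odd and
$O_K^\times=\{\pm1\}$.

Call $c\ge1$ \emph{admissible} if it is a product of distinct primes
$q\notin S_0$ that are inert in $K$. Put $O_c=\Z+cO_K$, and let
$G_c=K^\times\bs\wh K^\times/\wh O_c^\times$ be the ring class group, so that
$G_1=\Cl_K$. A character of $G_c$ is also regarded as a character of $G_{c'}$
when $c\mid c'$. Let $\beta_c\in\wh D^\times$ be $\mathrm{diag}(q,1)$ at each
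$q\mid c$ and $1$ elsewhere. As $c\beta_c^{-1}\in\wh R$, we have
$\beta_c^{-1}\wh O_c\beta_c\subset\wh R$. Hence
$t\mapsto\varphi_h(t\beta_c,cx)$ is a function on $G_c$, with values in $O_E$ by
\eqref{eq:integral}. For a character $\chi$ of $G_c$, put
$$P_h(\chi,c)=\sum_{t\in G_c}\chi(t)\,\varphi_h(t\beta_c,cx).$$
If $q$ is a prime and $cq$ is admissible, the kernel of $G_{cq}\to G_c$ is
$(O_K/q)^\times/\F_q^\times$. Since $O_K/q$ is a field, this group permutes the
lines in $\F_q^2$, and hence the sublattices of index $q$ in $\Z_q^2$, simply
transitively. So \eqref{eq:hecke} gives
\begin{equation}\label{eq:norm}
P_h(\chi,cq)=a_h(q)P_h(\chi,c)\qquad\text{for characters $\chi$ of }G_c.
\end{equation}

\subsection{Roots of class group characters}
Since $O_K^\times=\{\pm1\}$, the rule $\Psi(\alpha O_K)=\alpha/\bar\alpha$
defines a homomorphism on the principal fractional ideals of $K$. Extend it to a
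homomorphism $\Psi$ from all fractional ideals to the divisible group
$\Qb^\times$. The values of $\Psi$ have absolute value $1$ and generate a number
field. Write $\Psi^\sigma=\sigma\circ\Psi$, and let
$\Delta=\Gal(\Qb/\Q^{\rm ab})$.

\begin{lemma}\label{l:conjugates}
Every character of $\Cl_K$ equals $\Psi^\tau/\Psi$ for some $\tau\in\Delta$.
\end{lemma}

\begin{proof}
As $\Delta$ fixes $K$ and all roots of unity, $\tau\mapsto\Psi^\tau/\Psi$ is a
homomorphism to the character group of $\Cl_K$. If it is not onto, there is an
ideal $\fa$ whose class has prime order $p$, necessarily odd, such that
$\Psi(\fa)\in\Q^{\rm ab}$. Write $\fa^p=\alpha O_K$, so that
$\Psi(\fa)^p=\alpha/\bar\alpha$. This is not a $p$-th power in $K$, for
otherwise $\fa/\bar\fa$, and hence $\fa^2$, would be principal. Therefore
$K(\Psi(\fa))$ has degree $p$ over $K$. Being normal over $K$, it contains the
group $\mu_p$ of $p$-th roots of unity. Thus $[K(\mu_p):K]$ divides both $p$ and
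$p-1$. So $\mu_p\subset K$, which is false.
\end{proof}

Given a prime $p$ and an embedding $\Qb\subset\Qb_p$, let
$\rho_h:G_\Q\to\GL_2(\Qb_p)$ be Deligne's representation, with
$\tr\rho_h(\Frob_q)=a_h(q)$ for $q\nmid pN$. The form $h$ does not have complex
multiplication, because $\pi_h$ is a twist of the Steinberg representation at
$\ell$. By a theorem of Ribet \cite[Sects.~4--5]{Ri}, it follows that \emph{the
Zariski closure of $\rho_h(H)$ contains $\SL_2$ for every open subgroup $H$ of
$G_\Q$.}

\begin{lemma}\label{l:roots}
Let $\psi$ be a character of $\Cl_K$, let $p$ be a prime, and let $v$ be a
valuation of $\Qb$ above $p$. There is a real number $B$ with the following
property. For every $m\ge1$ there are infinitely many primes $q$, inert in $K$,
such that $v(a_f(q)a_g(q))=B$ and $\psi=\eta^{p^m}$ for some character $\eta$ of
$G_q$.
\end{lemma}

\begin{proof}
Choose $\Qb\subset\Qb_p$ inducing $v$, and let $\iota$ be complex conjugation.
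If $H\subset G_\Q$ is an open subgroup, then $H\cap\Delta$ contains all
commutators of $H$. So the Zariski closure of $\rho_h(H\cap\Delta)$ still
contains $\SL_2$, and $\rho_h(H\cap\Delta)$ spans $M_2(\Qb_p)$. Consequently
$\tr\rho_h$ does not vanish identically on any coset of $H\cap\Delta$. It is
therefore non-zero on a dense open subset of $\Delta\iota$. On the other hand
$\Psi^\iota=\Psi^{-1}$, so by Lemma~\ref{l:conjugates} the equation
\begin{equation}\label{eq:sigma}
\Psi^\sigma\,\Psi=\psi
\end{equation}
defines a non-empty open subset of $\Delta\iota$. Hence we can fix
$\sigma\in\Delta\iota$ satisfying \eqref{eq:sigma} for which
$B=v(\tr\rho_f(\sigma)\tr\rho_g(\sigma))$ is finite.

Given $m$, let $E'$ be a finite Galois extension of $\Q$ containing $K$,
$\mu_{p^m}$ and the values of $\Psi$, and so large that
$v(\tr\rho_f\cdot\tr\rho_g)=B$ on $\sigma\Gal(\Qb/E')$. By Chebotarev's theorem,
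infinitely many primes $q\nmid pN|\Cl_K|$ are unramified in $E'$ and lie below a
prime $\fQ$ of $\Qb$ whose Frobenius agrees with $\sigma$ on $E'$. For these,
$v(a_f(q)a_g(q))=B$. Since $\sigma$ acts on $\Q^{\rm ab}$ as complex
conjugation, $q$ is inert in $K$ and $p^m\mid q+1$.

For $\fa$ prime to $q$, the number $\Psi(\fa)$ is a unit at $\fQ$. Let
$\omega(\fa)$ be the root of unity of order prime to $q$ that is congruent to it
modulo $\fQ$. If $\alpha\in O_q$ is prime to $q$, then
$\alpha\equiv\bar\alpha\pmod q$ and so $\omega(\alpha O_K)=1$. Thus $\omega$ is
a character of $G_q$. By \eqref{eq:sigma},
$$\omega^{q+1}\equiv\Psi^q\,\Psi\equiv\Psi^\sigma\,\Psi=\psi\pmod\fQ.$$
The values of $\omega^{q+1}$ and $\psi$ are roots of unity of order prime to
$q$, so $\omega^{q+1}=\psi$. Take $\eta=\omega^{(q+1)/p^m}$.
\end{proof}

\subsection{A common ring class character}

\begin{proposition}\label{p:ring}
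There are an admissible $c$ and a character $\chi$ of $G_c$ such that
$P_f(\chi,c)\,P_g(\chi^{-1},c)\ne0$.
\end{proposition}

\begin{proof}
Consider triples $(c,\chi_1,\chi_2)$, where $c$ is admissible and $\chi_1$,
$\chi_2$ are characters of $G_c$, such that $\chi_1\chi_2$ factors through
$\Cl_K$ and
$$P:=P_f(\chi_1,c)\,P_g(\chi_2,c)\ne0.$$
There is such a triple with $c=1$, because the functions $\varphi_f(t,x)$ and
$\varphi_g(t)$ on $\Cl_K$ are non-zero at $t=1$. Choose a triple for which the
order of $\chi_1\chi_2$ is minimal. We must show that this order is $1$.

Suppose that a prime $p$ divides it. Let $\psi$ be the $p$-primary component of
$\chi_1\chi_2$, of order $p^a>1$. Enlarge $E$ to contain the values of $\chi_1$
and $\chi_2$, and let $v$ be a valuation of $\Qb$ above $p$ with
$v(E^\times)=\Z$. Take $B$ from Lemma~\ref{l:roots}, fix a positive integer
$m>B+v(P)$, and then take $q$ and $\eta$ from that lemma, with $cq$ admissible.
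The character $\eta$ has order $p^{a+m}$. Write $\eta(t)=\zeta^{j(t)}$, with
$\zeta$ a root of unity of this order and integers $j(t)\ge0$. Define
$A\in O_E[Y]$ by
$$A(Y)=\Big(\sum_{t\in G_{cq}}\chi_1(t)\varphi_f(t\beta_{cq},cqx)Y^{j(t)}\Big)
\Big(\sum_{t\in G_{cq}}\chi_2(t)\varphi_g(t\beta_{cq})Y^{j(t)}\Big).$$
Then
\begin{equation}\label{eq:interp}
A(\zeta^i)=P_f(\chi_1\eta^i,cq)\,P_g(\chi_2\eta^i,cq)\qquad(i\in\Z).
\end{equation}
In particular, \eqref{eq:norm} gives $v(A(1))=B+v(P)<m$.

We claim that for some $r$ with $a<r\le a+m$, no root of unity of exact order
$p^r$ is a zero of $A$. If not, choose such a zero for each $r$. Their minimal
polynomials over $E$ are $m$ distinct monic polynomials in $O_E[Y]$, so their
product divides $A$ in $O_E[Y]$. Each of them takes at $1$ a value of positive
valuation, since $v(1-\xi)>0$ for every root of unity $\xi$ of $p$-power order.
As $v(E^\times)=\Z$, we get $v(A(1))\ge m$, a contradiction.

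For this $r$, let $\lambda$ be a power of $\eta$ of order $p^r$. Since $\psi$ is
a power of $\eta$ of smaller order, $\lambda^{-1}\psi^{-1}$ is also a power of
$\eta$ of order $p^r$. Applying \eqref{eq:interp} to each of these two
characters, we obtain
$$P_f(\chi_1\lambda,cq)\ne0,\qquad P_g(\chi_2\lambda^{-1}\psi^{-1},cq)\ne0.$$
The product of the new characters is $\chi_1\chi_2\psi^{-1}$. It factors through
$\Cl_K$ and has smaller order than $\chi_1\chi_2$, contrary to our choice.
\end{proof}

\section{Toric periods and $L$-values}\label{s:periods}

\subsection{Toric periods}
Fix $c$ and $\chi$ as in Proposition~\ref{p:ring}. We have
$$P_f(\chi,c)P_g(\chi^{-1},c)=\sum_{s\in G_c}\chi(s)^{-1}
\sum_{t\in G_c}\varphi_f(t\beta_c,cx)\,\varphi_g(ts\beta_c),$$
so the inner sum is non-zero for some $s$. By weak approximation, represent this
class by an idele $s$ that is $1$ at the primes dividing $d_0c$ and at almost
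all other primes. Then $s$ commutes with $\beta_c$. Let $S$ be the union of
$S_0$ and the set of $p$ with $s_p\ne1$; no prime of $S$ divides $d_0c$. Put
$$\Phi(b,y)=\varphi_f(b,y)\,\varphi_g(bs),\qquad
U=\wh R^\times\cap s\wh R^\times s^{-1}.$$
Then $\Phi\in\mathcal A_{k-1}(U)$. For $p\notin S$ we have $U_p=\GL_2(\Z_p)$,
and $\Lambda_p$ consists of the matrices of trace zero in $M_2(\Z_p)$.

For $0\ne y\in V$, let $K_y=\Q(y)$. Give the compact group
$[K_y]=K_y^\times\wh\Q^\times\bs\wh K_y^\times$ the Haar measure of volume $1$,
and define the toric period
$$I(b,y)=\int_{[K_y]}\Phi(tb,y)\,dt.$$
Our choice of $s$ says that
\begin{equation}\label{eq:seed}
I(\beta_c,cx)\ne0.
\end{equation}

\subsection{Relation with theta series}
Let $b_1,b_2,\dots$ represent the finite set $D^\times\bs\wh D^\times/U$, and
let $W_i$ be the finite group $D^\times\cap b_iUb_i^{-1}$. For a compact open
set $\Omega\subset\wh\Lambda$ that is stable under conjugation by $U$, and for
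$n\ge1$, put
\begin{equation}\label{eq:coeff}
a_\Omega(n)=\sum_i\frac1{|W_i|}
\sum_{\substack{y\in V\cap b_i\Omega b_i^{-1}\\ \nr(y)=n}}\Phi(b_i,y).
\end{equation}

\begin{lemma}\label{l:unfold}
Let $y\in V$ have norm $n\ge1$. Then $a_\Omega(n)$ is a finite linear
combination, with positive coefficients, of periods $I(b,y)$ with
$b^{-1}yb\in\Omega$. There is one term for each $U$-conjugacy class in $\Omega$
of elements of the form $b^{-1}yb$.
\end{lemma}

\begin{proof}
The sum \eqref{eq:coeff} is the sum of $\Phi(b,y')$ over the $D^\times$-orbits
of pairs $(bU,y')$ with $y'\in V$, $\nr(y')=n$ and $b^{-1}y'b\in\Omega$, each
term being divided by the order of the stabilizer. By the Skolem--Noether
theorem every orbit contains a pair with $y'=y$. Hence
$$a_\Omega(n)=\sum_b\frac{\Phi(b,y)}{|K_y^\times\cap bUb^{-1}|},$$
where $b$ runs over the finite set
$K_y^\times\bs\{b\in\wh D^\times:b^{-1}yb\in\Omega\}/U$. The commutative group
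$[K_y]$ acts on this set and preserves the denominators. So the orbit of $b$
contributes a positive multiple of $I(b,y)$. As $\wh K_y^\times$ is the
centralizer of $y$, the orbits correspond to the $U$-conjugacy classes of the
elements $b^{-1}yb$.
\end{proof}

\begin{proposition}\label{p:theta}
For a suitable $\Omega$, the numbers $a_\Omega(n)$ satisfy the hypotheses of
Theorem~\ref{th:squarefree}, with $\kappa=k+1$ and some even $M$.
\end{proposition}

\begin{proof}
Put $w=\beta_c^{-1}(cx)\beta_c\in\wh\Lambda$ and $n_0=\nr(w)=d_0c^2$. We first
isolate the $U$-conjugacy class of $w$.

Let $p\in S$. If $w'\in V_p$ has norm $n_0$, then $(w')^2=w_p^2=-n_0$, so
$u=(w'+w_p)(2w_p)^{-1}$ satisfies $w'u=uw_p$. If $w'$ is close to $w_p$, then
$u$ is close to $1$ and lies in $U_p$. Let $\Omega_p$ be the union of the
$U_p$-conjugates of $w_p+p^j\Lambda_p$, with $j$ large. Then all elements of
$\Omega_p$ have unit norm, and those of norm $n_0$ are $U_p$-conjugate to $w_p$.
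Put $\Omega_S=\prod_{p\in S}\Omega_p$.

Let $p\notin S$, so that $p$ is odd. An element of
$\Lambda_p\setminus p\Lambda_p$ of norm $n_0$ is not scalar modulo $p$. It
therefore has a cyclic vector, and is $\GL_2(\Z_p)$-conjugate to
$\left(\begin{smallmatrix}0&-n_0\\1&0\end{smallmatrix}\right)$. If $p\nmid c$,
then $p^2\nmid n_0$, so no element of $p\Lambda_p$ has norm $n_0$. If $p\mid c$,
then $x$ preserves no line in $\F_p^2$, so $\beta_c^{-1}x\beta_c$ is not
integral at $p$; that is, $w_p\notin p\Lambda_p$.

Thus the elements of norm $n_0$ in
$$\Omega^*=\Omega_S\times\prod_{p\mid c}(\Lambda_p\setminus p\Lambda_p)\times
\prod_{p\notin S,\ p\nmid c}\Lambda_p$$
are exactly the $U$-conjugates of $w$. By Lemma~\ref{l:unfold} and
\eqref{eq:seed}, $a_{\Omega^*}(n_0)\ne0$. For $r\mid c$ put
$\Omega(r)=(r^{-1}\Omega_S)\times\prod_{p\notin S}\Lambda_p$. The characteristic
function of $\Omega^*$ is $\sum_{r\mid c}\mu(r)\mathbf 1_{r\Omega(r)}$, where
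$\mu$ is the M\"obius function. Since $\Phi$ is homogeneous in $y$,
$$a_{\Omega^*}(n_0)=\sum_{r\mid c}\mu(r)\,r^{k-1}a_{\Omega(r)}(n_0/r^2).$$
So we can choose $\Omega=\Omega(r)$ for which the $a_\Omega(n)$ are not all
zero. They vanish unless $n$ is prime to $S$, and hence, by \eqref{eq:gross},
unless $n\equiv3\pmod4$. They lie in a number field and have bounded
denominators, because \eqref{eq:coeff} involves finitely many polynomials, each
evaluated on a lattice.

It remains to check modularity. The set $V\cap b_i\Omega b_i^{-1}$ is a union of
residue classes of the lattice $\Lambda^{(i)}=V\cap b_i\wh\Lambda b_i^{-1}$
modulo an integer whose prime factors lie in $S$. Hence
$F=\Theta\cdot\sum a_\Omega(n)e(nz)$ is a linear combination of series
$$\sum_{(j,y)}\Phi(b_i,y)\,e\big((j^2+\nr(y))z\big),$$
each taken over a residue class of $\Z\oplus\Lambda^{(i)}$ to such a modulus.
The integral quaternary form $j^2+\nr(y)$ is positive definite and unimodular
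outside $S$, and $\Phi(b_i,y)$ is a harmonic polynomial for it of degree
$k-1>0$. By the classical transformation law \cite[Sect.~4.9]{Mi}, each of these
series is a cusp form of weight $2+(k-1)$ on $\Gamma(M)$, for some even $M$
whose prime factors lie in $S$. As $F(z+1)=F(z)$, we conclude that
$F\in S_{k+1}(\Gamma_1(M))$.
\end{proof}

\subsection{Non-vanishing of the two central values}
We need only the following consequence of Waldspurger's formula~\cite{Wa},
applied to the automorphic form \eqref{eq:adelic}.

\begin{thm}[Waldspurger]
Suppose that $\varphi$ belongs to $h$. Let $0\ne y\in V$ and $b\in\wh D^\times$,
and let $\chi$ be a character of $\Cl_{K_y}$. If
$\int_{[K_y]}\varphi(tb,y)\chi(t)\,dt\ne0$, then
$L(\frac12,\pi_h\times\theta_\chi)\ne0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\Omega$ from Proposition~\ref{p:theta}. By Theorem~\ref{th:squarefree},
there are $\gg_{f,g}X/\log X$ squarefree $d<X$ with $a_\Omega(d)\ne0$. We show
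that each of them lies in $\mathcal D(f,g)$.

Since $d\equiv3\pmod4$, the discriminant $-d$ is odd and fundamental. By
\eqref{eq:coeff} there is $y\in V$ of norm $d$, and by Lemma~\ref{l:unfold}
there is $b$ with $b^{-1}yb\in\wh\Lambda$ and $I(b,y)\ne0$. The field
$K_y\cong\Q(\sqrt{-d})$ has ring of integers $\Z[\frac{1+y}2]$, which lies in
$b\wh Rb^{-1}$ by \eqref{eq:gross}. Hence $t\mapsto\varphi_f(tb,y)$ factors
through $\Cl_{K_y}$. Expanding this function in the characters $\chi$ of
$\Cl_{K_y}$ gives
$$I(b,y)=\sum_\chi\Big(\int_{[K_y]}\varphi_f(tb,y)\chi(t)^{-1}dt\Big)
\Big(\int_{[K_y]}\varphi_g(tbs)\chi(t)\,dt\Big).$$
So both integrals are non-zero for some $\chi$. By Waldspurger's theorem and the
equality $\theta_{\chi^{-1}}=\theta_\chi$, neither
$L(\frac12,\pi_f\times\theta_\chi)$ nor $L(\frac12,\pi_g\times\theta_\chi)$
vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} P.~Anamby and S.~Das, \emph{Fundamental Fourier coefficients of
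Siegel modular forms of higher degrees and levels}, arXiv:2509.12148.

\bibitem{BS} J.~Bella\"iche and K.~Soundararajan, \emph{The number of nonzero
coefficients of modular forms (mod $p$)}, Algebra Number Theory \textbf{9}
(2015).

\bibitem{BeDa} M.~Bertolini and H.~Darmon, \emph{Heegner points on Mumford--Tate
curves}, Invent. Math. \textbf{126} (1996).

\bibitem{BD1} S.~B\"ocherer and S.~Das, \emph{On fundamental Fourier
coefficients of Siegel modular forms}, arXiv:1810.00762.

\bibitem{BD2} S.~B\"ocherer and S.~Das, \emph{On Fourier coefficients of
elliptic modular forms mod $\ell$ with applications to Siegel modular forms},
arXiv:2001.11700.

\bibitem{BSP} S.~B\"ocherer and R.~Schulze-Pillot, \emph{Siegel modular forms
and theta series attached to quaternion algebras II}, Nagoya Math. J.
\textbf{147} (1997).

\bibitem{CH} M.~Chida and M.-L.~Hsieh, \emph{Special values of anticyclotomic
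$L$-functions for modular forms}, J. Reine Angew. Math. \textbf{741} (2018).

\bibitem{CV} C.~Cornut and V.~Vatsal, \emph{CM points and quaternion algebras},
Doc. Math. \textbf{10} (2005).

\bibitem{Cox} D.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{DS} S.~Das and A.~Sarkar, \emph{Statistics of fundamental Fourier
coefficients of cusp forms}, arXiv:2611.30687.

\bibitem{De} P.~Deligne, \emph{Formes modulaires et repr\'esentations
$\ell$-adiques}, S\'eminaire Bourbaki, exp.~355, Lecture Notes in Math.
\textbf{179}, Springer, 1971.

\bibitem{DI} F.~Diamond and J.~Im, \emph{Modular forms and modular curves}, in:
Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, 1995.

\bibitem{FKK} J.~Fearnley, H.~Kisilevsky and M.~Kuwata, \emph{Vanishing and
non-vanishing Dirichlet twists of $L$-functions of elliptic curves}, J. London
Math. Soc. \textbf{86} (2012).

\bibitem{Gr} B.~Gross, \emph{Heights and the special values of $L$-series}, in:
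Number Theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, 1987.

\bibitem{HN} M.-L.~Hsieh and K.~Namikawa, \emph{Bessel periods and the
non-vanishing of Yoshida lifts modulo a prime}, arXiv:1510.00943.

\bibitem{JLS} J.~J\"a\"asaari, S.~Lester and A.~Saha, \emph{On fundamental
Fourier coefficients of Siegel cusp forms of degree 2}, arXiv:2012.09563.

\bibitem{JL} H.~Jacquet and R.~Langlands, \emph{Automorphic forms on $\GL(2)$},
Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem{KN} D.~Kriz and A.~C.~Nordentoft, \emph{Horizontal $p$-adic
$L$-functions}, arXiv:2310.20678.

\bibitem{MV} P.~Michel and A.~Venkatesh, \emph{Heegner points and non-vanishing
of Rankin/Selberg $L$-functions}, in: Analytic Number Theory, Clay Math. Proc.
\textbf{7}, 2007.

\bibitem{Mi} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem{OS} K.~Ono and C.~Skinner, \emph{Non-vanishing of quadratic twists of
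modular $L$-functions}, Invent. Math. \textbf{134} (1998).

\bibitem{PT} D.~Prasad and R.~Takloo-Bighash, \emph{Bessel models for
$\GSp(4)$}, J. Reine Angew. Math. \textbf{655} (2011).

\bibitem{Ri} K.~Ribet, \emph{Galois representations attached to eigenforms with
Nebentypus}, in: Modular Functions of One Variable V, Lecture Notes in Math.
\textbf{601}, Springer, 1977.

\bibitem{Rob} B.~Roberts, \emph{Global $L$-packets for $\GSp(2)$ and theta
lifts}, Doc. Math. \textbf{6} (2001).

\bibitem{Roh} D.~Rohrlich, \emph{Galois conjugacy of unramified twists of Hecke
characters}, Duke Math. J. \textbf{47} (1980).

\bibitem{Sa} A.~Saha, \emph{Siegel cusp forms of degree 2 are determined by
their fundamental Fourier coefficients}, Math. Ann. \textbf{355} (2013).

\bibitem{SS} A.~Saha and R.~Schmidt, \emph{Yoshida lifts and simultaneous
non-vanishing of dihedral twists of modular $L$-functions}, J. London Math. Soc.
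\textbf{88} (2013); arXiv:1109.6192.

\bibitem{Se} J.-P.~Serre, \emph{Divisibilit\'e de certaines fonctions
arithm\'etiques}, Enseign. Math. \textbf{22} (1976).

\bibitem{Wa} J.-L.~Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$
automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985).

\end{thebibliography}

\end{document}
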